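\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ltwo}{\mathscr{L}_2}
\newcommand{\Sob}{\mathscr{W}_2^1}
\newcommand{\Pb}{\mathscr{P}}
\newcommand{\Ent}{\mathscr{E}}
\newcommand{\Hol}{\mathscr{H}}
\newcommand{\Wr}{\mathcal{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Inverse square singularities with or without an index]{Inverse square singularities can be read off \\ the spectral data, with or without an index}
\author{Claude}
\date{Autonomous unpublished manuscript}

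\begin{document}
\begin{abstract}
We characterize the eigenvalues and norming constants of Schr\"{o}dinger operators on a finite interval for two scale invariant classes of singular potentials. In the first class the potential is merely asymptotic to $c/x^2$ at each endpoint, in a distributional sense and with no rate of convergence. Every nonoscillatory case is allowed, and so are boundary conditions containing rational Herglotz--Nevanlinna functions of the eigenvalue parameter. The spectral data are exactly the sequences with the usual leading terms whose remainders satisfy $\sum_n |c_{n+h}-c_n|^2=o(h)$. In the second class the potential need not have any asymptotics: it can be any function of size $O(x^{-2})$ for which a Hardy inequality holds. The data are then described by a corresponding $O(h)$ condition and a condition on the geometric means of the norming constants.
\end{abstract}
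\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

A regular Sturm--Liouville problem is determined by its eigenvalues $\lambda_n$ and norming constants $\gamma_n$, and apart from the inequalities
\begin{equation} \label{eq:increasing}
  \lambda_0<\lambda_1<\ldots, \qquad \gamma_n>0,
\end{equation}
these numbers are constrained only by their asymptotics. Guliyev~\cite{G23} extended this classical fact to equations $-y''+Vy=\lambda y$ on $(0,\pi)$ in which each endpoint carries either a singularity $\ell(\ell+1)/x^2$ with integer $\ell$ or a boundary condition with a rational Herglotz--Nevanlinna function of $\lambda$, the rest of $V$ being square integrable. He attached integer \emph{indices} $M$ and $N$ to the endpoints and constructed Darboux transformations shifting both by one. From these and from~\cite{G20} he deduced \cite[Theorem 4.7]{G23} that the spectral data are characterized by (\ref{eq:increasing}) and
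\begin{equation} \label{eq:old}
  \sqrt{\lambda_n}=n-\frac{M+N}{2}+\frac{\mathrm{const}+\ell_2}{n}, \qquad
  \gamma_n=\frac{\pi}{2}\Bigl(n-\frac{M+N}{2}\Bigr)^{2M}\Bigl(1+\frac{\ell_2}{n}\Bigr),
\end{equation}
where $\ell_2$ stands for a square summable sequence.

A single singularity with integer $\ell$ had been treated in \cite{GR88}, \cite{C93}, \cite{S07} and, with distributional perturbations, in~\cite{AHM07}. Distributional potentials with eigenparameter dependent boundary conditions are the subject of~\cite{G19}. For noninteger $\ell$ there are asymptotic formulas, uniqueness theorems and reconstruction procedures \cite{FY05}, \cite{KST10}, \cite{E14}; see \cite{LX26}, \cite{XYBX26} for recent work with mixed data. In the characterizations just mentioned, $V$ is an exact inverse square plus a term which is weaker by a power of $x$.

Our aim is to remove this restriction. We first assume only that $x^2V(x)$ has a limit $c$ as $x\to0$, in a weak sense, that the equation is nonoscillatory there, and that the same is true at $\pi$. Nonoscillation is automatic for $c>-1/4$ and forces $c\ge-1/4$. This class contains $c/x^2+q$ whenever $q\in\mathscr{W}_2^{-1}(0,\pi)$, or $xq$ is integrable, or just $q=o(x^{-2})$. Rational boundary conditions can be imposed at every limit circle endpoint, and the indices now take all real values. We prove (Theorem~\ref{thm:Bessel}) that the spectral data of such problems are exactly the sequences (\ref{eq:increasing}) of the form
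\begin{equation*}
  \sqrt{\lambda_n}=n-\frac{M+N}{2}+a_n, \qquad \gamma_n=n^{2M}e^{b_n} \qquad (n \text{ large}),
\end{equation*}
where $\{a_n\}$ is an odd and $\{b_n\}$ an even sequence with
\begin{equation} \label{eq:new}
  \sum_{n\in\mathbb{Z}}\left(|a_{n+h}-a_n|^2+|b_{n+h}-b_n|^2\right)=o(h), \qquad h\to\infty.
\end{equation}
This condition is borderline, since a change of $M$ or $N$ produces a sum of exact order $h$.

We then dispense with the limit of $x^2V(x)$, and hence with the indices. Theorem~\ref{thm:Hardy} characterizes the spectral data of the Friedrichs extension for a class containing every $V$ with $-\frac14+\delta\le x^2V(x)\le C$ near $0$, and likewise near $\pi$. For such potentials the local growth exponent of $\gamma_n$ may wander indefinitely. The Hardy inequality assumed there cannot simply be dropped, as the spectrum need not remain discrete (Remark~\ref{rem:sharp}). We do not consider oscillatory endpoints. Nor do we identify the data of smoother potentials: the correspondence (\ref{eq:old}) is a restriction of ours, but is not reproved here.

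The transformations we use go back to Crum~\cite{C55}, and their action on boundary conditions is taken from \cite{G20}, \cite{G23}. Singular boundary values are defined by means of principal and nonprincipal solutions, as in~\cite{GLN20}. Changing finitely many data explicitly is a device familiar from~\cite{PT87}. In place of a perturbation argument we use an a priori estimate (Lemma~\ref{lem:apriori}), which rests on Krein systems~\cite{D06} and de Branges spaces~\cite{dB68}; the latter were applied to uniqueness for singular potentials in~\cite{E14}. The exponent $1/2$ implicit in (\ref{eq:new}) is that of the strong Szeg\H{o} theorem \cite{S04}, \cite{R07}. Finally, the step which identifies the index is a version of the Tauberian theorems for strings of Kasahara~\cite{K75} and Kotani~\cite{K13}.

Section~\ref{sec:preliminaries} defines the problems and the spaces of sequences. Section~\ref{sec:transformations} extends the transformations of~\cite{G23} to our first class. The direct problem is solved in Section~\ref{sec:asymptotics} and the inverse problems in Section~\ref{sec:inverse}.

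\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

Throughout, $V=s'$ with a real $s\in\mathscr{L}_{2,\mathrm{loc}}(0,\pi)$, and the equation $-y''+Vy=\lambda y$ is understood as the system
\begin{equation} \label{eq:SL}
  y'=sy+y^{[1]}, \qquad (y^{[1]})'=-(s^2+\lambda)y-sy^{[1]}.
\end{equation}
The Wronskian is $\Wr(y,z):=yz^{[1]}-y^{[1]}z$. Dividing $y$ by $\exp\int s$ gives a Sturm--Liouville equation with locally integrable coefficients, so the classical theory applies; see also~\cite{EGNT13}. We give definitions for the left endpoint only. They are carried over to the right one by the reflection $s_*(x):=-s(\pi-x)$, and an asterisk always marks an object of the reflected problem. A positive function $g$ is \emph{almost increasing} if $g(t)\le Cg(x)$ for $t\le x$, and \emph{almost decreasing} if $1/g$ is almost increasing. We write $A\asymp B$ if $A/B$ lies between two positive constants.

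Put $s_\eps(x):=\eps s(\eps x)$, and similarly for other functions of $x$. We call the endpoint $0$ \emph{tame} if $\{s_\eps\}_{0<\eps\le1}$ is precompact in $\Ltwo(1,2)$. This is the case if $V=O(x^{-2})$. The endpoint is
\begin{itemize}
\item \emph{of Hardy type} if it is tame and, for some $\delta>0$ and all real $y\in\Sob$ compactly supported in $(0,\delta)$,
\begin{equation} \label{eq:Hardy}
  \int\left(y'^2+Vy^2\right)\du x:=\int\left(y'^2-2syy'\right)\du x\ge\delta\int\frac{y^2}{x^2}\,\du x;
\end{equation}
\item \emph{of Bessel type} if $s_\eps\to-c/x$ in $\Ltwo(1,2)$ as $\eps\to0$ for some $c\in\R$, and (\ref{eq:SL}) has, for some real $\lambda$, a solution which is positive near $0$.
\end{itemize}
The inequality (\ref{eq:Hardy}) persists, with a smaller $\delta$, when a constant is added to $V$, so it implies nonoscillation for every real $\lambda$. It holds whenever $s_\eps\to-c/x$ with $c>-1/4$. This follows from the classical Hardy inequality and the bound $\int_\eps^{2\eps}|s+c/x||yy'|\le o(1)\int_\eps^{2\eps}(y'^2+y^2/x^2)$.

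We write a real rational Herglotz--Nevanlinna function as $f=f_\uparrow/f_\downarrow$, with coprime real polynomials and $f_\downarrow>0$ near $-\infty$. As in~\cite{G23}, $\ind f$ is twice the number of finite poles of $f$, plus one if $f$ has a pole at infinity. We also use the symbol $f=\infty$, which has no poles and has $\ind\infty:=-1$. The next statement is contained in \cite[Lemma 3.1]{G23}.

\begin{lemma} \label{lem:f}
Let $f$ be a rational Herglotz--Nevanlinna function without poles in $(-\infty,\mu]$. If $f(\mu)=0$ and $f$ is not constant (respectively, if $f(\mu)<0$), then $(\mu-\lambda)/f(\lambda)$ is a rational Herglotz--Nevanlinna function of index $\ind f-1$ (respectively, $\ind f+1$).
\end{lemma}

\subsection{Regular solutions} \label{ss:solutions}

A solution $u$ which is positive near $0$ is \emph{principal} if $\int_0u^{-2}=\infty$. In the nonoscillatory case such a solution exists and is unique up to a factor.

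\begin{lemma} \label{lem:Riccati}
Let the endpoint $0$ be tame, let $u$ be a solution with real $\lambda$ which is positive near $0$, and put $\sigma:=u'/u$.
\begin{enumerate}
\item[(i)] The functions $\sigma_\eps$ with small $\eps$ form a precompact set in $\Ltwo(1,2)$. In particular, $u(t)\asymp u(x)$ for $x\le t\le2x$.
\item[(ii)] At an endpoint of Bessel type, $c=\nu^2-1/4$ with $\nu\ge0$, and $\sigma_\eps\to\kappa/x$. Here $\kappa=1/2+\nu$ if $u$ is principal and $\kappa=1/2-\nu$ otherwise.
\item[(iii)] If $u$ is principal, then the endpoint is of Hardy type if and only if $u(x)/x^{\kappa_0}$ is almost increasing near $0$ for some $\kappa_0>1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\eps\to0$ along a sequence. The function $u(\eps x)$ solves (\ref{eq:SL}) with $s_\eps$ and $\eps^2\lambda$. Normalize it so that its Cauchy data at $x=1$ form a unit vector. Along a subsequence these data converge and $s_\eps$ converges in $\mathscr{L}_{2,\mathrm{loc}}(0,\infty)$. The solutions and their quasi-derivatives then converge locally uniformly on $(0,\infty)$. The limit $U$ is a nontrivial nonnegative solution, hence positive, and $\sigma_\eps\to U'/U$ in $\Ltwo(1,2)$.

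(ii) Now $U''=cx^{-2}U$. Positivity of $U$ on $(0,\infty)$ gives $c=\nu^2-1/4$, and shows that $xU'/U$ is either one of the constants $1/2\pm\nu$ or strictly increasing. The continuous function $p:=xu^{[1]}/u-c$ satisfies $p(\eps x)\to xU'/U$ locally uniformly along the subsequence. Suppose that $p$ has no limit at $0$. Then there are $p_1<p_2$, different from $1/2\pm\nu$, and points $x_j<x_j'$ tending to $0$, such that $p(x_j)=p_2$, $p(x_j')=p_1$, and $p\le p_2$ in between. A subsequence of $p(x_jx)$ tends to a strictly increasing function. So eventually $p>p_1$ on $[x_j,2x_j]$ and $p(2x_j)>p_2$, a contradiction. Thus $p$ has a limit $\kappa=1/2\pm\nu$, and $\sigma_\eps\to\kappa/x$. Consequently, for every $\delta>0$, the function $u/x^{\kappa-\delta}$ is almost increasing and $u/x^{\kappa+\delta}$ is almost decreasing. This determines the sign.

(iii) After the substitution $y=uY$, the inequality (\ref{eq:Hardy}) for $V-\lambda$ reads $\int u^2Y'^2\ge\delta\int u^2Y^2/x^2$. Assume that it holds. Take $Y=1$ on $(0,x)$, decreasing linearly to $0$ on $(x,2x)$; since $\int_0u^{-2}=\infty$, this function can be cut off near $0$ at an arbitrarily small cost. Together with (i) this gives
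\begin{equation*}
  I(x):=\int_0^x\frac{u^2(t)}{t^2}\,\du t\asymp\frac{u^2(x)}{x}=xI'(x).
\end{equation*}
Hence $I(x)/x^{a}$ increases for some $a>0$, and we can take $\kappa_0=(1+a)/2$. Conversely, if $u/x^{\kappa_0}$ is almost increasing then $I\le Cu^2/x$. The required inequality follows from $\int I'Y^2=-2\int IYY'$ and the Cauchy--Schwarz inequality.
\end{proof}

In the other direction, a positive function $u$ with $\sigma=u'/u\in\mathscr{L}_{2,\mathrm{loc}}(0,\pi)$ solves (\ref{eq:SL}) with $\lambda=0$ and
\begin{equation} \label{eq:Miura}
  s(x)=\sigma(x)+\int_1^x\sigma^2(t)\,\du t.
\end{equation}
Summation over dyadic intervals shows that the endpoint is tame if $\{\sigma_\eps\}$ is precompact, and of Bessel type with $c=\kappa^2-\kappa$ if $\sigma_\eps\to\kappa/x$.

To define boundary conditions, fix a \emph{reference solution} $u$, positive near $0$ and corresponding to some $\lambda=\mu\in\R$. In terms of $Y:=y/u$ and $Z:=\Wr(u,y)$, the equation becomes
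\begin{equation} \label{eq:YZ}
  Y'=u^{-2}Z, \qquad Z'=(\mu-\lambda)u^2Y,
\end{equation}
and $\Wr(y_1,y_2)=Y_1Z_2-Z_1Y_2$.

The condition $f=\infty$ is available at every endpoint of Hardy or Bessel type. Here we take $u$ principal and define the \emph{left regular solution} $\varphi(x,\lambda)$ by $Y(0)=1$, $Z(0)=0$, that is,
\begin{equation} \label{eq:Volterra}
  Y(x)=1+(\mu-\lambda)\int_0^xu^{-2}(t)\int_0^tu^2(\tau)Y(\tau)\,\du\tau\,\du t.
\end{equation}
Since $u$ is almost increasing, $u^{-2}(t)\int_0^tu^2\le Ct$. Iteration yields a solution which is entire in $\lambda$ and satisfies $|Y-1|\le\exp(C|\lambda-\mu|x^2)-1$. For real $\lambda$ it is principal, so another choice of $\mu$ and $u$ only multiplies $\varphi$ by a positive constant.

Suppose next that an endpoint of Bessel type is limit circle, i.e., that a nonprincipal solution is square integrable near it. Then $\nu\le1$. With a nonprincipal $u$, the coefficients of (\ref{eq:YZ}) are integrable up to $0$. For a rational Herglotz--Nevanlinna function $f$ we impose the condition $Z(0)=-f(\lambda)Y(0)$ and define $\varphi$ by
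\begin{equation*}
  Y(0)=f_\downarrow(\lambda), \qquad Z(0)=-f_\uparrow(\lambda).
\end{equation*}
Any other nonprincipal reference solution has boundary values $(a,b)$ with $a>0$, and with respect to it the same condition is described by $a^2f+ab$. We identify these descriptions.

We denote by $\Pb(V,f,F)$ the problem with the conditions $f$ at $0$ and $F$ at $\pi$, and by $\psi(x,\lambda):=\varphi_*(\pi-x,\lambda)$ its right regular solution. The \emph{index} of a left endpoint of Bessel type is
\begin{equation} \label{eq:index}
  M:=\ind f+(-1)^{\ind f}\left(\nu-\tfrac12\right),
\end{equation}
and that of a right endpoint is $N:=M_*$. At a regular endpoint $M=\ind f$, and at a singularity $\ell(\ell+1)/x^2$ with $f=\infty$ we get $M=-\ell-1$. So (\ref{eq:index}) extends the definition in~\cite{G23}. If $M<-1/2$, then $f=\infty$ and the endpoint is also of Hardy type.

\subsection{Eigenvalues and norming constants} \label{ss:norming}

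The eigenvalues are the zeros of the entire function $\chi(\lambda):=\Wr(\varphi,\psi)$. Lagrange's identity gives
\begin{equation} \label{eq:Lagrange}
  \frac{\Wr(\varphi(x,\lambda),\varphi(x,\mu))}{\lambda-\mu}=\int_0^x\varphi(t,\lambda)\varphi(t,\mu)\,\du t+f_\downarrow(\lambda)f_\downarrow(\mu)\frac{f(\lambda)-f(\mu)}{\lambda-\mu}.
\end{equation}
Here and below, terms containing $f$ are omitted if $f=\infty$. For $\mu=\overline{\lambda}$ this expression is positive and its analogue for $\psi$ is negative, so the eigenvalues are real.

\begin{lemma} \label{lem:no_zero}
The eigenvalues form a sequence $\lambda_0<\lambda_1<\ldots$ tending to infinity, and $\lambda_0$ lies below the poles of $f$ and $F$. For $\lambda\le\lambda_0$ the solutions $\varphi$ and $\psi$ are positive on $(0,\pi)$, and $\chi(\lambda)<0$ for $\lambda<\lambda_0$. No other eigenvalue below the poles has a positive eigenfunction.
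\end{lemma}
\begin{proof}
Write $(\varphi,\varphi^{[1]})=R(\sin\vartheta,\cos\vartheta)$ with $R>0$ and $\vartheta$ continuous on $(0,\pi)\times\R$. For $\lambda$ below the poles of $f$ we have $\varphi>0$ for small $x$, locally uniformly in $\lambda$, and we choose the branch with $\vartheta\in(0,\pi)$ there. By (\ref{eq:Lagrange}), $\vartheta$ increases strictly with $\lambda$. As a function of $x$ it crosses multiples of $\pi$ only upwards. Comparison with a regular problem on $[x_0,x]$, with $x_0$ small, shows that $\vartheta(x,\lambda)$ tends to $0$ as $\lambda\to-\infty$ and to $\infty$ as $\lambda\to\infty$. At the first pole of $f$ we have $Y(0)=0$ and $Z(0)<0$, so that $\varphi<0$ near $0$ and $\vartheta>\pi$ for all $x$. All the assertions now follow from the fact that $-\chi(\lambda)$ is a positive multiple of $\sin(\vartheta(x,\lambda)+\vartheta_*(\pi-x,\lambda))$ for every $x$.
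\end{proof}

We define $\beta_n$ by $\psi(x,\lambda_n)=\beta_n\varphi(x,\lambda_n)$, and the \emph{norming constants} by
\begin{equation*}
  \gamma_n:=\int_0^\pi\varphi^2(x,\lambda_n)\,\du x+(f'f_\downarrow^2)(\lambda_n)+\beta_n^{-2}(F'F_\downarrow^2)(\lambda_n).
\end{equation*}
Then (\ref{eq:Lagrange}) and its analogue for $\psi$ give, just as in~\cite{G23},
\begin{equation} \label{eq:chi_beta_gamma}
  \chi'(\lambda_n)=\beta_n\gamma_n.
\end{equation}
In our generality $\varphi$ has no preferred normalization. Therefore \emph{the norming constants are always understood up to a common positive factor}. We call $\{\lambda_n,\gamma_n\}_{n\ge0}$ the \emph{spectral data}.

\subsection{Spaces of sequences and functions} \label{ss:spaces}

Put $\Delta_tg(k):=g(k+t)-g(k)$, and similarly for sequences $c=\{c_n\}_{n\in\mathbb{Z}}$. We write $c\in\mathfrak{n}$ if $\sum_n|\Delta_hc_n|^2=o(h)$ as $h\to\infty$. We write $c\in\mathfrak{m}$ if
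\begin{equation*}
  \sup_{h\in\mathbb{N}}\frac1h\sum_{|n|\ge Rh}|\Delta_hc_n|^2
\end{equation*}
is finite for $R=0$ and tends to $0$ as $R\to\infty$. In both cases $\Delta_1c\in\ell_2$, and $\ell_2\subset\mathfrak{n}\subset\mathfrak{m}$. The sequences $\sgn n$ and $\log(1+|n|)$ belong to $\mathfrak{m}$ but not to $\mathfrak{n}$.

It is convenient to treat both spaces at once. A \emph{weight} is an even function $\varpi$, equal to $1$ on $[0,1]$, with $\varpi(k)\le\varpi(ak)\le a^{1/4}\varpi(k)$ for $a\ge1$. Put
\begin{equation*}
  \|v\|_h^2:=\frac1h\int_\R|v(k)|^2\varpi^2(k/h)\,\du k, \qquad \|c\|_h^2:=\frac1h\sum_n|c_n|^2\varpi^2(n/h).
\end{equation*}
A translation by $t$ increases these norms at most by the factor $(1+|t|/h)^{1/4}$, and
\begin{equation} \label{eq:scales}
  \|\cdot\|_h\le\max\left\{(H/h)^{1/2},(H/h)^{3/4}\right\}\|\cdot\|_H.
\end{equation}
For $h\ge1$ we define the \emph{moduli}
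\begin{equation*}
  \omega_g(h):=\|g'\|_h+\sup_{|t|\le h}\|\Delta_tg\|_h, \qquad \omega_c(h):=\max_{|m|\le h}\|\Delta_mc\|_h.
\end{equation*}
A bounded family in $\Ltwo$ has uniformly small tails if and only if it stays bounded after multiplication by some unbounded weight. Hence $c\in\mathfrak{m}$ if and only if $\omega_c$ is bounded for some unbounded weight. Likewise $c\in\mathfrak{n}$ if and only if $\omega_c(h)\to0$ for $\varpi\equiv1$. We define spaces $\mathfrak{M}$ and $\mathfrak{N}$ of functions with $g'\in\Ltwo(\R)$ by the same two conditions on $\omega_g$.

A \emph{grid} is an odd strictly increasing sequence $\{k_n\}_{n\in\mathbb{Z}}$ whose gaps $d_n:=k_{n+1}-k_n$ satisfy $\sum(d_n-1)^2<\infty$. Constants depend on a grid only through an upper bound for this sum and a lower bound for the gaps. We have $k_n/n\to1$, and Hardy's inequality gives $\{k_n/n-1\}\in\ell_2$. Therefore
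\begin{equation} \label{eq:logk}
  \log(1-ik_n)=\log(1+|n|)-\tfrac{i\pi}{2}\sgn n+\ell_2.
\end{equation}
The \emph{interpolant} of $c$ is the function equal to $c_n$ at $k_n$ and linear in between.

\begin{lemma} \label{lem:sampling}
If $c_n=g(k_n)$, then $\omega_c\le C\omega_g$ and $\omega_g(h)\le C(\omega_c(h)+\|g'\|_h)$. In particular, $\omega_g\asymp\omega_c$ for the interpolant.
\end{lemma}
\begin{proof}
Estimating on each gap, we get for any $v$ and $h\ge1$
\begin{equation} \label{eq:sampling}
  \|v(k_n)\|_h\le C(\|v\|_h+\|v'\|_h), \qquad \|v\|_h\le C(\|v(k_n)\|_h+\|v'\|_h),
\end{equation}
and $\|v(k_{n+1})-v(k_n)\|_h\le C\|v'\|_h$. The average $g_1(k):=h^{-1}\int_0^hg(k+t)\,\du t$ satisfies $\|g-g_1\|_h+h\|g_1'\|_h\le2\omega_g(h)$. Splitting $g$ into $g-g_1$ and $g_1$ gives the first claim. For the second, split in the same way using the interpolant $g_2$ of $\lfloor h\rfloor^{-1}\sum_{1\le m\le h}c_{n+m}$, for which $\|(g-g_2)(k_n)\|_h+h\|g_2'\|_h\le C\omega_c(h)$.
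\end{proof}

Let $\Hol$ be the set of analytic functions in the upper half-plane whose derivative belongs to the Hardy space $H^2$. They are continuous up to $\R$, grow at most like $|k|^{1/2}$, and satisfy $|g'(k+i\eta)|\le C\eta^{-1/2}$. Every real $v$ with $v'\in\Ltwo(\R)$ is the real (or, if we prefer, imaginary) part of some $g\in\Hol$, unique up to a constant. Moreover,
\begin{equation} \label{eq:Hilbert}
  \omega_g\le C\omega_v.
\end{equation}
Indeed, $g'$ and $\Delta_tg$ lie in $H^2$, and the Hilbert transform is bounded in $\Ltwo(\varpi^2\du k)$ because $\varpi^2$ satisfies the $A_2$ condition~\cite{HMW73}.

\begin{lemma} \label{lem:exp}
Let $g\in\Hol$ have a bounded modulus, and let $\|\cdot\|_h$ denote the norm either of a function or of its restriction to a grid.
\begin{enumerate}
\item[(i)] For $h\ge1$ and $0<\eta\le h$,
\begin{gather}
  \|g'(\cdot+i\eta)\|_h\le\frac{C}{\sqrt{h\eta}}, \qquad |g'(k+i\eta)|\le\frac{C}{\eta\,\varpi(k/\eta)}, \label{eq:derivative} \\
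  |g(k+t+ih)-g(k+ih)|\le C\log(2+|t|/h). \label{eq:Bloch}
\end{gather}
In particular, $\|g(\cdot+ih)-g\|_h\le C$, and $g=O(\log|k|)$ at infinity.
\item[(ii)] If $\varpi$ is unbounded and $|e^{g(ih)}|$ is almost decreasing for $h\ge1$, then $\|e^{g(\cdot+ih)-g}-1\|_h\le C$.
\item[(iii)] If $g\in\mathfrak{N}$ and $\varpi\equiv1$, then $hg'(ih)$, the constant in (\ref{eq:Bloch}), and the norm in (ii) all tend to $0$ as $h\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We claim that $\|\Delta_tg\|_h\le C(|t|/h)^{1/2}+C(|t|/h)^{3/4}$. For the norm of a function this holds for all $h>0$ by (\ref{eq:scales}), since $\|\Delta_tg\|_{|t|}\le C$; for $|t|\le1$ use $\|\Delta_tg\|_{|t|}\le C|t|\|g'\|_{|t|}\le C|t|^{1/4}$. For the norm on the grid, use (\ref{eq:sampling}) if $|t|\ge1$, and $|\Delta_tg(k_n)|^2\le|t|\int_{k_n-1}^{k_n+1}|g'|^2$ otherwise. The first bound in (\ref{eq:derivative}) now follows from Minkowski's inequality and
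\begin{equation*}
  g'(k+i\eta)=\frac1{2\pi i}\int_\R\frac{\Delta_tg(k)}{(t-i\eta)^2}\,\du t.
\end{equation*}
The second follows from the first with $h=2\eta$ and the mean value property on a disc of radius $\eta/2$. Integrating it along a path which rises to the height $h+|t|$ gives (\ref{eq:Bloch}).

(ii) Choose $R$ so that $|g'(k+i\eta)|\le1/(4\eta)$ for $\eta\le|k|/R$. The variation of $g(k+i\eta)$ over $|k|/R\le\eta\le|k|$ is bounded. For $\eta\ge|k|$ we have $|g(k+i\eta)-g(i\eta)|\le C$, and $|e^{g(i\eta)}|$ is almost decreasing on $(0,\infty)$. Hence
\begin{equation} \label{eq:ratio}
  \bigl|e^{g(k+ih)-g(k+i\eta)}\bigr|\le C(h/\eta)^{1/4}, \qquad 0<\eta\le h.
\end{equation}
Since
\begin{equation*}
  e^{g(k+ih)-g(k)}-1=i\int_0^hg'(k+i\eta)\,e^{g(k+ih)-g(k+i\eta)}\,\du\eta,
\end{equation*}
the norm in question is at most $C\int_0^h(\eta/h)^{1/4}\eta^{-1}\,\du\eta\le C$.

(iii) Now $\|\Delta_tg\|_{|t|}\to0$ as $|t|\to\infty$. So $C$ in (\ref{eq:derivative}) can be replaced by a bounded function of $\eta$ tending to $0$ at infinity. This implies (\ref{eq:ratio}), and the same estimates give the result.
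\end{proof}

\section{Transformations} \label{sec:transformations}

In this section both endpoints are of Bessel type. The starting point is a symmetry of (\ref{eq:YZ}). Let $u$ be a solution with $\lambda=\mu$ which is positive on $(0,\pi)$. Then $1/u$ is a solution with $\lambda=\mu$ for the potential $V-2(u'/u)'$, whose endpoints are again of Bessel type by Lemma~\ref{lem:Riccati}. If $(Y,Z)$ solves (\ref{eq:YZ}), then
\begin{equation} \label{eq:swap}
  (\widehat{Y},\widehat{Z}):=\left(Z/(\mu-\lambda),\,Y\right)
\end{equation}
solves the same system with $1/u$ in place of $u$.

\subsection{Removing the smallest eigenvalue} \label{ss:remove}

Given $\Pb=\Pb(V,f,F)$, put $\mu:=\lambda_0$ and normalize the regular solutions so that $\varphi(\cdot,\mu)=\psi(\cdot,\mu)=:u$. By Lemma~\ref{lem:no_zero}, $u$ is positive, and it is principal at $0$ exactly when $f=\infty$. We may thus use it as the reference solution, and then $f(\mu)=0$ if $f\ne\infty$. Put
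\begin{equation*}
  \widehat{V}:=V-2\left(\frac{u'}{u}\right)', \qquad
  \widehat{f}:=\begin{cases}\infty, & \ind f\le0,\\ (\mu-\lambda)/f(\lambda), & \ind f\ge1,\end{cases}
\end{equation*}
where the second formula refers to the solution $1/u$. Define $\widehat{F}$ in the same way, and let $\widehat{\Pb}:=\Pb(\widehat{V},\widehat{f},\widehat{F})$.

\begin{theorem} \label{thm:remove}
The problem $\widehat{\Pb}$ is well defined and has the indices $M-1$ and $N-1$. With a suitable normalization,
\begin{equation} \label{eq:remove}
  \widehat{\chi}(\lambda)=\frac{\chi(\lambda)}{\lambda_0-\lambda}, \quad \widehat{\lambda}_n=\lambda_{n+1}, \quad \widehat{\beta}_n=-\beta_{n+1}, \quad \widehat{\gamma}_n=\frac{\gamma_{n+1}}{\lambda_{n+1}-\lambda_0}.
\end{equation}
\end{theorem}
\begin{proof}
Since $\int_0u^2<\infty$, the solution $1/u$ is nonprincipal. If $f=\infty$, it is not square integrable, so the new endpoint is limit point, and $\widehat{\nu}=\nu+1$ by Lemma~\ref{lem:Riccati}(ii). If $f\ne\infty$, it is square integrable, so the new endpoint is limit circle, and $\widehat{\nu}=1-\nu$. In this case $\ind\widehat{f}=\ind f-1$ by Lemma~\ref{lem:f}. Either way (\ref{eq:index}) decreases by one.

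Apply (\ref{eq:swap}) to $\varphi$. As $Z\equiv0$ for $\lambda=\mu$, the solution $\widehat{\varphi}:=\widehat{Y}/u$ is entire in $\lambda$. If $\ind f\le0$, then $(Y,Z)(0)=(1,0)$, so $\widehat{\varphi}$ is asymptotic to the principal solution $u^{-1}\int_0^xu^2$. Otherwise $\widehat{Y}(0)=f_\uparrow(\lambda)/(\lambda-\mu)$ and $\widehat{Z}(0)=f_\downarrow(\lambda)$. In both cases $\widehat{\varphi}$ is the left regular solution of $\widehat{\Pb}$. The right one is obtained from $\psi$ in the same way, with a change of sign due to the reflection. This gives the first three formulas in (\ref{eq:remove}), and (\ref{eq:chi_beta_gamma}) gives the last.
\end{proof}

Since $Y\equiv1$ for $\lambda=\mu$, the proof also shows that
\begin{equation} \label{eq:W1}
  \Wr\bigl(1/u,\widehat{\varphi}(\cdot,\mu)\bigr)=\Wr\bigl(\widehat{\psi}(\cdot,\mu),1/u\bigr)=1.
\end{equation}

\subsection{Adding an eigenvalue} \label{ss:add}

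\begin{theorem} \label{thm:add}
Let a problem $\Pb$ and numbers $\mu<\lambda_0$ and $t>0$ be given. There is exactly one problem $\widetilde{\Pb}$ which is taken to $\Pb$ by the above transformation and has $\widetilde{\lambda}_0=\mu$ and $\widetilde{\beta}_1/\widetilde{\beta}_0=-\beta_0/t$. Instead of this ratio, one can prescribe any positive value of $\widetilde{\gamma}_1/\widetilde{\gamma}_0$.
\end{theorem}
\begin{proof}
Suppose that $\widetilde{\Pb}$ is taken to $\Pb$ and has the smallest eigenvalue $\mu$, with a positive eigenfunction $1/u$. The transformed regular solutions are $a\varphi$ and $b\psi$ with $a,b>0$. From (\ref{eq:W1}) and $\chi(\mu)<0$ we see that $u$ is a positive multiple of $\psi(\cdot,\mu)+(a/b)\varphi(\cdot,\mu)$. From (\ref{eq:remove}) we get $\widetilde{\beta}_1/\widetilde{\beta}_0=-\beta_0b/a$. So $t$ determines $u$ up to a factor, and hence $\widetilde{V}=V-2(u'/u)'$. By the preceding proof, the boundary condition must be
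\begin{equation*}
  \widetilde{f}=\begin{cases}\infty & \text{if $V$ is limit point at $0$},\\ 0 & \text{if $V$ is limit circle at $0$ and $f=\infty$},\\ (\mu-\lambda)/f(\lambda) & \text{otherwise},\end{cases}
\end{equation*}
where $f$ refers to $u$ and $\widetilde{f}$ to $1/u$. The same applies to $\widetilde{F}$. This proves uniqueness.

For existence, put $u:=\psi(\cdot,\mu)+t\varphi(\cdot,\mu)>0$ and define $\widetilde{\Pb}$ by these formulas. Since $\Wr(u,\varphi(\cdot,\mu))=-\chi(\mu)>0$, the positive function $\varphi(\cdot,\mu)/u$ has the derivative $|\chi(\mu)|u^{-2}$. Thus $u$ is nonprincipal at $0$. In the limit point case $1/u$ is therefore principal. In the limit circle case it is nonprincipal and square integrable. If $f\ne\infty$, the same Wronskian shows that $f(\mu)<0$, so Lemma~\ref{lem:f} applies, $\widetilde{f}(\mu)=0$, and $\widetilde{f}$ has no poles in $(-\infty,\mu]$. Hence $1/u$ is an eigenfunction of $\widetilde{\Pb}$, and $\mu$ is the smallest eigenvalue by Lemma~\ref{lem:no_zero}. Its removal returns $\Pb$, and $a/b=t$ by the first paragraph. Finally, by (\ref{eq:chi_beta_gamma}) and (\ref{eq:remove}), $\widetilde{\gamma}_1/\widetilde{\gamma}_0$ is a fixed positive multiple of $t$.
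\end{proof}

\section{Asymptotics of eigenvalues and norming constants} \label{sec:asymptotics}

\subsection{Conditions on the data} \label{ss:data}

For arbitrary sequences satisfying (\ref{eq:increasing}) we put $k_{\pm n}:=\pm\sqrt{\lambda_n-\lambda_0}$. When this is a grid, we fix a positive multiple $S$ of the product $k\prod_{n\ge1}(1-k^2/k_n^2)$ and put $\gamma_n^*:=S'(k_n)^2/\gamma_n$ for $n\ge1$. Our two conditions are as follows.
\begin{itemize}
\item[(B)] The sequences $\{k_n-n+\frac{M+N}{2}\sgn n\}$ and $\{\log\gamma_{|n|}-2M\log(1+|n|)\}$ belong to $\mathfrak{n}$.
\item[(H)] The sequences $\{k_n-n\}$ and $\{\log\gamma_{|n|}\}$ belong to $\mathfrak{m}$, and for some $\delta>0$ both $n^{1+\delta}(\gamma_1\cdots\gamma_n)^{1/n}$ and $n^{1+\delta}(\gamma_1^*\cdots\gamma_n^*)^{1/n}$ are almost decreasing.
\end{itemize}
Condition (B) is a restatement of (\ref{eq:new}), and it determines $M$ and $N$. Either condition implies that $\{k_n\}$ is a grid and that $\{\log(\gamma_{n+1}/\gamma_n)\}\in\ell_2$. We now translate them into statements about analytic functions.

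\begin{lemma} \label{lem:product}
For every grid there is a function $\Omega$ with $\log\Omega\in\Hol$ such that $\im\log\Omega$ is the interpolant of $\{\pi(k_n-n)\}$, the function $D:=-2ie^{i\pi k}S/\Omega$ tends to $1$ as $k\to i\infty$, and
\begin{equation} \label{eq:Sprime}
  S'(k_n)=(-1)^n\pi e^{\xi_n}|\Omega(k_n)|, \qquad \sum\xi_n^2\le C.
\end{equation}
\end{lemma}
\begin{proof}
The first requirement determines $\Omega$ up to a positive factor, and $\Omega(-\overline{k})=\overline{\Omega(k)}$. For $\im k>0$ put
\begin{gather*}
  \Phi(z):=\int_0^1\frac{t-1/2}{t-z}\,\du t=1+\Bigl(z-\frac12\Bigr)\log\frac{z-1}{z}, \\
  D(k):=\exp\sum_m\Phi\Bigl(\frac{k-k_m}{d_m}\Bigr).
\end{gather*}
We have $\Phi=O(z^{-2})$ and $\Phi'=O(z^{-3})$ at infinity, and $\re\Phi$ is bounded above. So $D$ is bounded, tends to $1$ at $i\infty$, and is continuous up to $\R$. It vanishes only on the grid, where
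\begin{equation} \label{eq:Dprime}
  \lim_{k\to k_n}\log\left|\frac{D(k)}{k-k_n}\right|=2-\frac{\log(d_{n-1}d_n)}{2}+\sum_{m\ne n-1,n}\Phi\Bigl(\frac{k_n-k_m}{d_m}\Bigr).
\end{equation}
On $(k_n,k_{n+1})$ its argument is $\pi(k-k_n)/d_n-\pi/2$. Therefore $\frac i2e^{-i\pi k}\Omega D$ is real there, with the sign $(-1)^n$. By reflection it extends to an odd entire function of exponential type with simple zeros at the points $k_n$ and no others. By Hadamard's theorem it equals $S$ once the factor in $\Omega$ is properly chosen.

For the grid $k_n=n$ this gives $D=1-e^{2\pi ik}$, so that (\ref{eq:Dprime}) equals $\log2\pi$. In general, $(k_n-k_{n-p})/d_{n-p}-p$ is a sum of $|p|$ terms $\pm(d_j-d_{n-p})/d_{n-p}$, so its $\ell_2$ norm with respect to $n$ is at most $C|p|$. The term $m=n-p$ in (\ref{eq:Dprime}) thus differs from $\Phi(p)$ by a sequence of norm at most $Cp^{-2}$. Summing over $p$ gives (\ref{eq:Sprime}).
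\end{proof}

Put $\alpha_0:=\gamma_0$, $\alpha_{\pm n}:=2\gamma_n$ for $n\ge1$, and $\beta_n:=S'(k_n)/\alpha_n$. By (\ref{eq:Sprime}),
\begin{equation} \label{eq:alpha_beta}
  \log\alpha_n+\log|\beta_n|=\log\pi|\Omega(k_n)|+\xi_n,
\end{equation}
so the increments of $\log|\beta_n|$ are square summable if and only if those of $\log\gamma_n$ are. Assume that they are. Define $\Xi$ by requiring that $\log\Xi\in\Hol$ be real at $0$ and have the interpolant of $\{\log|\beta_n|\}$ as its real part. The functions
\begin{equation*}
  \Pi:=\sqrt{\Omega/\Xi}, \qquad \Pi_*:=\sqrt{\Omega\,\Xi}
\end{equation*}
are positive on the imaginary axis. Since $e^{i\pi k_n}\overline{\Omega(k_n)}=(-1)^n|\Omega(k_n)|$, they satisfy
\begin{equation} \label{eq:Pi}
  \alpha_n=\pi e^{\xi_n}|\Pi(k_n)|^2, \quad \beta_n^2\alpha_n=\pi e^{\xi_n}|\Pi_*(k_n)|^2, \quad e^{i\pi k_n}\overline{\Pi_*(k_n)}=\beta_n\Pi(k_n).
\end{equation}

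\begin{lemma} \label{lem:conditions}
Condition (H) holds if and only if $\log\Pi$, $\log\Pi_*\in\mathfrak{M}$ and, for some $\kappa_0>1/2$, the functions $h^{\kappa_0}\Pi(ih)$ and $h^{\kappa_0}\Pi_*(ih)$ are almost decreasing for $h\ge1$. Condition (B) holds if and only if $\log\Pi-M\log(1-ik)$ and $\log\Pi_*-N\log(1-ik)$ belong to $\mathfrak{N}$. If $M,N<-1/2$, then (B) implies (H).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sampling} and (\ref{eq:Hilbert}), the moduli of $\log\Omega$ and $\log\Xi$ are comparable to those of $\{k_n-n\}$ and $\{\log|\beta_n|\}$. In view of (\ref{eq:alpha_beta}), the first half of (H) is therefore equivalent to $\log\Pi$, $\log\Pi_*\in\mathfrak{M}$. In this case Lemma~\ref{lem:exp}(i) shows that the mean of $|\log\Pi(k_n)-\log\Pi(ih)|$ over $1\le n\le h$ is bounded. So $(\gamma_1\cdots\gamma_h)^{1/h}\asymp\Pi(ih)^2$ by (\ref{eq:Pi}), and likewise for $\gamma_n^*$ and $\Pi_*$. This proves the first assertion. The second follows in the same way from (\ref{eq:logk}), on considering $\log\Omega-(M+N)\log(1-ik)$ and $\log\Xi-(N-M)\log(1-ik)$. The third follows from these two and Lemma~\ref{lem:exp}(iii).
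\end{proof}

\subsection{A first order system} \label{ss:Krein}

We call a problem \emph{basic} if both endpoints are of Hardy type, $f=F=\infty$, and $\lambda_0=0$. For such a problem we normalize $\varphi(\cdot,0)=\psi(\cdot,0)=:u$ and put $\sigma:=u'/u$. The functions
\begin{equation*}
  y(x,k):=\varphi(x,k^2), \qquad z(x,k):=\frac{k}{u(x)}\int_0^xu(t)y(t,k)\,\du t
\end{equation*}
satisfy $y'=\sigma y-kz$ and $z'=ky-\sigma z$. Hence $P:=e^{ikx}(y-iz)$ and $Q:=e^{ikx}(y+iz)$ solve the Krein system
\begin{equation} \label{eq:Krein}
  P'=\sigma Q, \qquad Q'=2ikQ+\sigma P.
\end{equation}
From (\ref{eq:Volterra}) we get
\begin{equation} \label{eq:small}
  |P(x,k)/u(x)-1|\le C|k|x\,e^{C|kx|^2}, \qquad 0<x\le2,
\end{equation}
where $C$ depends only on the constant with which $u$ is almost increasing on $(0,2]$. Differentiation also gives
\begin{equation} \label{eq:CD}
  P(x,k)\overline{P(x,l)}-Q(x,k)\overline{Q(x,l)}=-2i(k-\overline{l})\int_0^xQ(t,k)\overline{Q(t,l)}\,\du t.
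\end{equation}

For $\im k\ge0$ it follows that $P\ne0$ and that $w:=Q/P$ satisfies $|w|\le1$. We take $\log P$ real at $k=0$. Integrating $(\log P)'=\sigma w$ from $c_0/|k|$ to $x$, with a small $c_0$, and using (\ref{eq:small}), we find for each fixed $x$ that
\begin{equation} \label{eq:logP}
  \log P(x,k)=O(\log|k|), \qquad |k|\to\infty,\quad \im k\ge0.
\end{equation}
Next, the equation $w'=2ikw+\sigma(1-w^2)$ yields
\begin{equation} \label{eq:w}
  |w(x,ih)|\le e^{-hx}+2\int_{x/2}^xe^{-2h(x-t)}|\sigma(t)|\,\du t\le\frac{C}{\sqrt{hx}}, \qquad x\le\frac\pi2.
\end{equation}
So the same integration gives
\begin{equation} \label{eq:Pih}
  P(\pi/2,ih)\asymp u(1/h), \qquad h\ge1.
\end{equation}

For real $k$ write $y+iz=\rho e^{i\theta}$, with $\rho=|P|$ and $\theta=kx-\im\log P$. Then $w=e^{2i\theta}$, and the identity $(y\,\partial_kz-z\,\partial_ky)'=\rho^2$ gives
\begin{equation} \label{eq:theta}
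  \partial_k\theta(x,k)=\rho^{-2}(x,k)\int_0^x\rho^2(t,k)\,\du t>0.
\end{equation}
With the reflected functions evaluated at $\pi-x$, we have
\begin{equation} \label{eq:S}
  \chi(k^2)/k=yz_*+zy_*=\tfrac i2e^{-i\pi k}PP_*(1-ww_*),
\end{equation}
which equals $\rho\rho_*\sin(\theta+\theta_*)$ on $\R$. Thus $\theta+\theta_*=\pi n$ at $k=k_n$. At these points $y_*=\beta_{|n|}y$ and $z_*=-\beta_{|n|}z$, that is,
\begin{equation} \label{eq:match}
  e^{i\pi k_n}\overline{P_*(\pi-x,k_n)}=\beta_{|n|}P(x,k_n), \qquad e^{i\pi k_n}\overline{Q_*(\pi-x,k_n)}=\beta_{|n|}Q(x,k_n).
\end{equation}

Finally, on a compact interval $[x_0,x_1]$, iteration of (\ref{eq:Krein}) gives
\begin{equation} \label{eq:transfer}
  P(x_1,k)/P(x_0,k)=1+T_1(k)+T_2(k)w(x_0,k).
\end{equation}
Here $T_1$ and $T_2$ are the sums, over even and odd $m\ge1$ respectively, of the integrals
\begin{equation*}
  \int_{x_1>t_1>\dots>t_m>x_0}\sigma(t_1)\cdots\sigma(t_m)\,e^{2ik(t_1-t_2+t_3-\cdots)}\,\du t,
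\end{equation*}
where the alternating sum ends with $-x_0$ if $m$ is odd. This sum lies in $[0,x_1-x_0]$. By Plancherel's theorem in $t_1$, the $m$-th integral has norm at most $C\|\sigma\|_{\Ltwo}\|\sigma\|_{\mathscr{L}_1}^{m-1}/(m-1)!$ in $\Sob(\R)$. Hence $T_1,T_2\in\Sob(\R)$ depend continuously on $\sigma\in\Ltwo(x_0,x_1)$.

\subsection{The direct problem} \label{ss:direct}

\begin{theorem} \label{thm:direct}
The spectral data of a basic problem satisfy (H). If its endpoints are of Bessel type with the indices $M$ and $N$, they satisfy (B). One can take $S(k)=\chi(k^2)/k$, and then
\begin{equation} \label{eq:PiP}
  \Pi/P(r,\cdot)-1,\ \ \Pi_*/P_*(r,\cdot)-1\ \in\ \Ltwo(\R)\cap\mathscr{L}_\infty(\R), \qquad 0<r\le1.
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: one dyadic interval.} For $0<\eps\le\pi/4$ and $k\in\R$ put
\begin{equation*}
  L^\eps(k):=\log P(2\eps,k/\eps)-\log P(\eps,k/\eps)=\int_1^2\sigma_\eps(x)e^{2i\theta(\eps x,k/\eps)}\,\du x.
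\end{equation*}
These functions are uniformly bounded. The $x$-derivative of $\theta(\eps x,k/\eps)-kx$ is at most $|\sigma_\eps|$ in absolute value. So the integrand is $e^{2ikx}$ times an element of a fixed compact subset of $\mathscr{L}_1(1,2)$. By the Riemann--Lebesgue lemma there is an $R_0$ such that $|L^\eps(k)|\le1/8$ for $|k|\ge R_0$ and all $\eps$.

We claim that $\rho(t,k)\le C(x/t)^{1/4}\rho(x,k)$ for $t\le x\le\pi/2$. Indeed, to the left of $c_0/|k|$ we have $\rho\asymp u$ by (\ref{eq:small}), and $u$ is almost increasing. Between $c_0/|k|$ and $R_0/|k|$ the variation of $\log\rho$ is bounded. Further to the right, each doubling of $x$ changes $\log\rho$ by at most $1/8$. Now (\ref{eq:theta}) gives $\partial_k\theta(x,k)\le Cx$, so $w(\eps,k/\eps)$ has a uniformly bounded $k$-derivative. Applying (\ref{eq:transfer}) to $\sigma_\eps$ on $[1,2]$, we obtain
\begin{equation*}
  |(L^\eps)'|\le C(|T_1'|+|T_2'|+|T_2|), \qquad |L^\eps|\le2(|T_1|+|T_2|) \quad\text{for } |k|\ge R_0.
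\end{equation*}
Here $T_1$ and $T_2$ range over a compact subset of $\Sob(\R)$. Hence there is an unbounded weight such that $\varpi L^\eps$ and $\varpi(L^\eps)'$ are bounded in $\Ltwo(\R)$.

\emph{Step 2: summation.} With $\eps_j:=2^{-j}\pi$, we have by (\ref{eq:small})
\begin{equation} \label{eq:sum}
  \log P(\pi/2,k)=\log u(\pi/2)+\sum_{j\ge2}\bigl(L^{\eps_j}(\eps_jk)-L^{\eps_j}(0)\bigr).
\end{equation}
By (\ref{eq:scales}), the modulus of the $j$-th term is at most
\begin{equation} \label{eq:term}
  C\min\left\{(h\eps_j)^{-1/2},(h\eps_j)^{1/4}\right\}\left(\|\varpi L^{\eps_j}\|_{\Ltwo}+\|\varpi(L^{\eps_j})'\|_{\Ltwo}\right).
\end{equation}
To see this, estimate a difference by the function itself if $h\eps_j\ge1$, and by its derivative otherwise. Summing over $j$, we get $\log P(\pi/2,\cdot)\in\mathfrak{M}$.

Suppose that $\sigma_\eps\to\kappa/x$, where $\kappa=-M$. By dominated convergence in (\ref{eq:Volterra}), $P(\eps x,k/\eps)/u(\eps)$ converges, locally uniformly in $k\in\mathbb{C}$, to the function $P$ of $u=x^\kappa$. This is $x^\kappa B(kx)$, where
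\begin{equation*}
  B(k)=\mathrm{const}\cdot e^{ik}k^{1/2-\kappa}\bigl(J_{\kappa-1/2}(k)-iJ_{\kappa+1/2}(k)\bigr), \qquad B(0)=1.
\end{equation*}
As the tails are uniformly small, $L^\eps$ tends in $\Sob(\R)$ to $L^0(k):=\log B(2k)-\log B(k)$. The series in (\ref{eq:sum}) formed with $L^0$ has the sum $\log B(\pi k/2)$. Applying (\ref{eq:term}) with $\varpi\equiv1$ to $L^{\eps_j}-L^0$, we get $\log P(\pi/2,k)-\log B(\pi k/2)\in\mathfrak{N}$. Hankel's asymptotics give $B(k)=\mathrm{const}\cdot(-ik)^{-\kappa}(1+O(1/k))$ for $\im k\ge0$, and $B'/B=O(1/k)$ by (\ref{eq:Krein}). Since $\Sob(\R)\subset\mathfrak{N}$, we conclude that
\begin{equation} \label{eq:PN}
  \log P(\pi/2,k)-M\log(1-ik)\in\mathfrak{N}.
\end{equation}

\emph{Step 3: the data.} Evaluate $P$ and $P_*$ at $x=\pi/2$. Both logarithms belong to $\Hol$. Indeed, by (\ref{eq:logP}) each differs from an element of $\Hol$ by a function whose real part vanishes on $\R$ and is $o(|k|)$, that is, by a constant. We have
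\begin{equation} \label{eq:nodes}
  \pi(k_n-n)=\im\log(PP_*)(k_n), \qquad \log|\beta_{|n|}|=\re\log(P_*/P)(k_n).
\end{equation}
The first identity and the Cauchy--Schwarz inequality give $\sum(d_n-1)^2/d_n<\infty$, so $\{k_n\}$ is a grid. By (\ref{eq:S}) and (\ref{eq:logP}), $\chi(k^2)/k$ is an odd function of exponential type with the zeros $k_n$, and it can serve as $S$. By (\ref{eq:chi_beta_gamma}) the two definitions of $\beta_n$ then agree. Lemma~\ref{lem:sampling} shows that both sequences in (\ref{eq:nodes}) lie in $\mathfrak{m}$, whence $\log\Pi$, $\log\Pi_*\in\mathfrak{M}$.

By (\ref{eq:nodes}), the functions $\im\log(PP_*/\Omega)$ and $\re\log(P_*/(P\,\Xi))$ vanish on the grid, so they lie in $\Ltwo(\R)$ by (\ref{eq:sampling}). The two logarithms therefore belong to $H^2$ up to a real and an imaginary constant respectively. The first constant is zero because $PP_*/\Omega=D/(1-ww_*)\to1$ at $i\infty$, by (\ref{eq:w}). The second is zero because the logarithm is real on the imaginary axis. Thus $\log(P/\Pi)$ and $\log(P_*/\Pi_*)$ lie in $H^2$ together with their derivatives, and in particular are bounded. Now (H) follows from (\ref{eq:Pih}) and Lemmas~\ref{lem:Riccati}(iii) and~\ref{lem:conditions}, (B) follows from (\ref{eq:PN}), and (\ref{eq:PiP}) from (\ref{eq:transfer}).
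\end{proof}

\section{Inverse problems} \label{sec:inverse}

\subsection{An orthogonal basis and an extremal problem} \label{ss:basis}

We continue to work with a basic problem and put $Q_n:=Q(\cdot,k_n)$. Let $\Ent_r$ be the set of entire functions $G$ such that $G(k)$ and $G^\sharp(k):=e^{2ikr}\overline{G(\overline{k})}$ are polynomially bounded for $\im k\ge0$. By the Paley--Wiener--Schwartz theorem, these are the functions $\int e^{ikt}T(t)\,\du t$ with a distribution $T$ supported in $[0,2r]$; we say that their spectrum lies in $[0,2r]$. Since $P^\sharp(r,\cdot)=Q(r,\cdot)$, we have $P(r,\cdot)\in\Ent_r$. Fix $\phi\in\Ent_1$ which is rapidly decreasing on $\R$ and satisfies $|\phi|\le1=\phi(0)$ there.

\begin{lemma} \label{lem:basis}
\begin{enumerate}
\item[(i)] The functions $\alpha_n^{-1/2}Q_n$, $n\in\mathbb{Z}$, form an orthonormal basis of $\Ltwo(0,\pi)$.
\item[(ii)] If $G\in\Ent_r$ and $G/P(r,\cdot)\in\Ltwo(\R)$, then $G(k)=\int_0^rv(x)Q(x,k)\,\du x$ for some $v\in\Ltwo(0,r)$.
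\item[(iii)] For $0<r<\pi$,
\begin{equation} \label{eq:Christoffel}
  \left(\int_0^ru^2\,\du x\right)^{-1}=\min\left\{\sum_{n\in\mathbb{Z}}\frac{|G(k_n)|^2}{\alpha_n}\colon G\in\Ent_r,\ G(0)=1\right\}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (\ref{eq:small}) and (\ref{eq:match}), $|P(x,k_n)|=|Q_n(x)|$ tends to $0$ at both endpoints, so (\ref{eq:CD}) gives orthogonality. The identity $(yz)'=k(y^2-z^2)$ gives $\|Q_n\|^2=\alpha_n$. The functions $\varphi(\cdot,\lambda_n)$ are the eigenfunctions of the Friedrichs extension \cite[Section 11]{EGNT13}. They are complete, because the Green function at $\lambda=-1$ is bounded: near $0$ its diagonal is $O(u^2(x)\int_x^2u^{-2})=O(1)$. Differentiation shows that $\int_0^xuQ_n=e^{ik_nx}\int_0^xu\varphi(\cdot,\lambda_{|n|})$. Hence
\begin{equation*}
  \sum_{n\in\mathbb{Z}}\frac1{\alpha_n}\left|\int_0^xuQ_n\right|^2=\sum_{n\ge0}\frac1{\gamma_n}\left|\int_0^xu\varphi(\cdot,\lambda_n)\right|^2=\int_0^xu^2.
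\end{equation*}
So the closed span of the $Q_n$ contains all the functions $u\mathbf{1}_{(0,x)}$, and these span $\Ltwo(0,\pi)$.

(ii) By (\ref{eq:logP}), both $G/P$ and $G^\sharp/P$ lie in $H^2$, and on $\R$ the latter equals $w\overline{G/P}$. Thus $G/P$ lies in the model space $H^2\ominus wH^2$ of the inner function $w=w(r,\cdot)$, whose reproducing kernel is $(1-w(k)\overline{w(l)})/(-2\pi i(k-\overline{l}))$. By (\ref{eq:CD}), the space $P\cdot(H^2\ominus wH^2)$ with the norm $\pi^{-1/2}\|G/P\|_{\Ltwo}$ has the kernel $\int_0^rQ(x,k)\overline{Q(x,l)}\,\du x$. The unique Hilbert space with this kernel consists of the integrals in the statement.

(iii) Let $G\in\Ent_r$, $G(0)=1$, and $0<\delta<\pi-r$. By (ii), $G(k)\phi(\delta k)=\int_0^{r+\delta}vQ$. Then $\int_0^{r+\delta}vu=1$, and $\|v\|^2\le\sum|G(k_n)|^2/\alpha_n$ by (i). Apply the Cauchy--Schwarz inequality and let $\delta\to0$. Equality is attained at a multiple of $\int_0^ruQ=e^{ikr}u(r)z(r,k)/k$, which lies in $\Ent_r$.
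\end{proof}

Formula (\ref{eq:Christoffel}) recovers $u$ up to a factor, and hence $V$, from the spectral data. In particular, \emph{a basic problem is uniquely determined by its spectral data}.

\subsection{An a priori estimate} \label{ss:apriori}

By the \emph{bounds} of data satisfying (H) we mean the two constants of the grid, an unbounded weight together with a bound for the moduli of $\log\Pi$ and $\log\Pi_*$, and the exponent $\kappa_0$ of Lemma~\ref{lem:conditions} together with the constant of almost decrease.

\begin{lemma} \label{lem:apriori}
For a basic problem and $0<r\le1$ we have $u(r)\asymp\Pi(i/r)$, and $\sigma_r$ lies in a compact subset of $\Ltwo(1,2)$. The implied constants and the compact set depend only on the bounds of the data. The same is true at the right endpoint.
\end{lemma}
\begin{proof}
All constants in this proof depend only on the bounds. Put $h:=1/r$.

\emph{Step 1: a bound for $\sigma_r$.} Fix a Schwartz function $\phi_1$ with integral $1$ and spectrum in $[-2,2]$, and let
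\begin{equation*}
  G(k):=\int_\R\Pi(k+ht+ih)\phi_1(t)\,\du t, \qquad k\in\R.
\end{equation*}
Being analytic and polynomially bounded in the upper half-plane, $\Pi(\cdot+ih)$ has its spectrum in $[0,\infty)$. Hence $G\in\Ent_r$. By Lemma~\ref{lem:exp}(i) and (\ref{eq:sampling}), the logarithm of $\Pi(\cdot+ht+ih)/\Pi(\cdot+ih)$ is bounded by $C\log(2+|t|)$ and has $\|\cdot\|_h$ at most $C(1+|t|)^2$. So $G/\Pi(\cdot+ih)-1$ is bounded both uniformly and in $\|\cdot\|_h$. With Lemma~\ref{lem:exp}(ii) we obtain $\|G/\Pi-1\|_h\le C$, on $\R$ and on the grid. Construct $G_*\in\Ent_1$ from $\Pi_*$ in the same way, with $h=1$. By (\ref{eq:Pi}), the numbers
\begin{equation*}
  c_n:=\frac{G(k_n)-\beta_n^{-1}e^{i\pi k_n}\overline{G_*(k_n)}}{\sqrt{\alpha_n}}=\frac{\Pi(k_n)}{\sqrt{\alpha_n}}\left(\frac{G(k_n)}{\Pi(k_n)}-\overline{\left(\frac{G_*(k_n)}{\Pi_*(k_n)}\right)}\right)
\end{equation*}
satisfy $\|c\|_h\le C$.

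On the other hand, (\ref{eq:PiP}) allows us to apply Lemma~\ref{lem:basis}(ii) and write $G=P(r,\cdot)+\int_0^rv_1Q$ and $G_*=P_*(1,\cdot)+\int_0^1v_2Q_*$. By (\ref{eq:match}) and $P'=\sigma Q$, this gives $\sqrt{\alpha_n}\,c_n=\int_0^\pi vQ_n$, where $v$ equals $v_1$ on $(0,r)$, $-\sigma$ on $(r,\pi-1)$, and $-\overline{v_2(\pi-x)}$ on $(\pi-1,\pi)$. Hence, by Lemma~\ref{lem:basis}(i),
\begin{equation} \label{eq:expansion}
  -\sigma=\sum_nc_n\alpha_n^{-1/2}\overline{Q_n} \qquad\text{on } (r,2r).
\end{equation}
In particular $\|\sigma_r\|^2_{\Ltwo(1,2)}\le r\sum|c_n|^2\le C$, and so $u(x)\asymp u(r)$ for $r\le x\le2r$.

\emph{Step 2: the size of $u$.} Let $m_r:=r\Pi(ih)^2\sum_n\alpha_n^{-1}\delta_{rk_n}$. For $1\le x\le2$, formula (\ref{eq:Christoffel}) becomes
\begin{equation} \label{eq:rescaled}
  \frac{r\Pi(ih)^2}{\int_0^{xr}u^2}=\min\left\{\int|G|^2\,\du m_r\colon G\in\Ent_x,\ G(0)=1\right\}.
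\end{equation}
Put $p_n:=|\Pi(k_n+ih)/\Pi(k_n)|$. By (\ref{eq:Pi}) and (\ref{eq:Bloch}), the mass at $rk_n$ is $rp_n^2$ times a factor between $(2+r|k_n|)^{-C}$ and $(2+r|k_n|)^{C}$. By Lemma~\ref{lem:exp}, both $r\sum(p_n-1)^2$ and $r\sum\log^2p_n$ are bounded. The first bound gives
\begin{equation} \label{eq:growth}
  m_r([-R,R])\le C(2+R)^C.
\end{equation}
The second bound and Jensen's inequality give $r\sum_{rk_n\in I}p_n^2\ge1/C$ for every interval $I$ of length $1/6$, provided that $r$ is less than some $r_0$.

Let $G\in\Ent_2$ and $t\in\R$. The function $G(k)\phi(k-t)$ lies in $\Ent_3$ and attains its maximal absolute value on $\R$. By Bernstein's inequality, its absolute value is at least $|G(t)|/2$ on an interval of length $1/6$. The rapid decay of $\phi$ now yields
\begin{equation} \label{eq:pointwise}
  |G(t)|^2\le C(1+|t|)^C\int|G|^2\,\du m_r, \qquad r<r_0.
\end{equation}
Thus for $r<r_0$ the minimum in (\ref{eq:rescaled}) is bounded below. It is bounded above by (\ref{eq:growth}), on taking $G=\phi$. So $\int_0^ru^2\asymp r\Pi(i/r)^2$. As $\Pi(i/r)$ is almost increasing in $r$, there is a constant $A$ with $\int_0^{r/A}u^2\le\frac12\int_0^ru^2$. Together with Step 1 this gives $\int_0^ru^2\asymp ru^2(r)$, and therefore $u(r)\asymp\Pi(i/r)$. Step 1 and (\ref{eq:derivative}) extend this to $r_0\le r\le1$.

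\emph{Step 3: compactness.} Split the sum (\ref{eq:expansion}) at $|n|=Rh$. After rescaling to $(1,2)$, the part with $|n|>Rh$ has norm at most $C/\varpi(R)$ in $\Ltwo(1,2)$. Denote the other part by $v_R$. By Step 2, (\ref{eq:small}) and (\ref{eq:growth}),
\begin{equation*}
  \sum_{|n|\le Rh}\frac{|P(x,k_n)|^2}{\alpha_n}\le\frac{C_R}{r}, \qquad r\le x\le2r.
\end{equation*}
The Cauchy--Schwarz inequality and (\ref{eq:Krein}) give $|v_R|\le C_R/r$ and $|v_R'|\le C_R(r^{-1}+|\sigma|)/r$ there. So for every $R$ the function $\sigma_r$ lies within $C/\varpi(R)$ of the ball of radius $C_R$ in $\Sob(1,2)$. The set of functions with this property is precompact in $\Ltwo(1,2)$. Finally, reflection interchanges $\Pi$ and $\Pi_*$.
\end{proof}

\subsection{Inverse problem for endpoints of Hardy type} \label{ss:Hardy}

\begin{theorem} \label{thm:Hardy}
Two sequences $\{\lambda_n\}_{n\ge0}$ and $\{\gamma_n\}_{n\ge0}$ are the spectral data of a problem $\Pb(V,\infty,\infty)$ with both endpoints of Hardy type if and only if they satisfy (\ref{eq:increasing}) and (H). This problem is unique.
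\end{theorem}
\begin{proof}
Adding a constant to $V$, we may assume that $\lambda_0=0$. Necessity and uniqueness have been proved already. For existence we describe the data by $k_n$ and $\beta_n$, and graft their initial part onto a model.

Let $\Pb^0$ be the basic problem with $u=x^2(\pi-x)^2$, and mark its data by the superscript $0$. Let $\zeta$ be the even function equal to $1$ on $[0,1]$, to $2-t$ on $[1,2]$, and to $0$ beyond. For large integers $T$ put
\begin{equation*}
  k_n^T:=k_n^0+\zeta(n/T)(k_n-k_n^0), \qquad \beta_n^T:=\beta_n^0\exp\bigl(\zeta(n/T)(b_n-b^T)\bigr),
\end{equation*}
where $b_n:=\log(\beta_n/\beta_n^0)$ and $b^T$ is the mean of $b_n$ over $|n|\le2T$. Since $k_n-k_n^0=O(|n|^{1/2})$, the gaps of $\{k_n^T\}$ differ by $O(T^{-1/2})$ from convex combinations of $d_n$ and $d_n^0$. So they are uniformly bounded below. Remove the first $2T$ eigenvalues of $\Pb^0$ and add $2T$ new ones. By Theorems~\ref{thm:remove} and~\ref{thm:add}, we can obtain in this way a problem $\Pb^T$ with the eigenvalues $(k_n^T)^2$ and, up to a common factor, the numbers $\beta_n^T$. Both of its indices equal $-2$, so it is basic.

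We claim that the data of these problems have common bounds. Choose an unbounded weight which serves both the given data and the model. Let $c$ be either $\{k_n-k_n^0\}$ or $\{b_n-b^T\}$. It has mean zero over $|n|\le2T$, whence
\begin{equation*}
  \sum_{|n|\le2T}c_n^2\le\frac1{4T+1}\sum_{|n|,|m|\le2T}(c_n-c_m)^2\le CT.
\end{equation*}
Let $|m|\le h$. Then $|\Delta_m(\zeta(n/T)c_n)|$ vanishes unless $n$ or $n+m$ lies in $[-2T,2T]$, and it never exceeds $|\Delta_mc_n|+\min\{1,h/T\}\min\{|c_n|,|c_{n+m}|\}$. So the cutoff increases $\omega_c(h)$ by at most $C\min\{1,h/T\}(T/h)^{1/2}(1+T/h)^{1/4}\le C$. This bounds the constants of the grids and the moduli of $\log\Omega^T$ and $\log\Xi^T$ uniformly in $T$.

It remains to check the almost decrease. Let $g$ be $\log(\Omega^T/\Omega)$ or $\log(\Xi^T/\Xi)$, and let $\varrho:=T/2$. The imaginary or the real part of $g$ is constant on $[-k_T,k_T]$, so $g$ extends by reflection to the disc $|k|\le\varrho$. By (\ref{eq:derivative}), $|g'(k)|\le C/|\im k|$, while $|k^2-\varrho^2|=2\varrho|\im k|$ for $|k|=\varrho$. The maximum principle for $(k^2-\varrho^2)g'(k)$ gives $|g'(i\eta)|\le C\varrho/(\eta^2+\varrho^2)$ for $\eta\le\varrho$. Next let $g$ be $\log(\Omega^T/\Omega^0)$ or $\log(\Xi^T/\Xi^0)$, and let $\varrho:=3T$. Then $g$ extends to $|k|\ge\varrho$, including infinity, and the same estimate holds for $\eta\ge\varrho$. Integrating, and using (\ref{eq:derivative}) between $T/2$ and $3T$, we see that $\log(\Pi^T/\Pi)(ih)$ on $[1,T]$ and $\log(\Pi^T/\Pi^0)(ih)$ on $[T,\infty)$ have uniformly bounded variation. The same holds for $\Pi_*^T$. This proves the claim.

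Normalize $u^T(\pi/2)=1$. By Lemma~\ref{lem:apriori}, along a subsequence $\sigma^T\to\sigma$ in $\mathscr{L}_{2,\mathrm{loc}}(0,\pi)$ and $u^T\to u$ locally uniformly. Moreover, $\{\sigma_r\}$ is precompact and $u/x^{\kappa_0}$ is almost increasing near $0$ for some $\kappa_0>1/2$, and likewise at $\pi$. So $u$ is principal at both endpoints, and by (\ref{eq:Miura}) and Lemmas~\ref{lem:Riccati}(iii) and~\ref{lem:no_zero} it defines a basic problem. The functions $u^T$ are almost increasing with a common constant. Dominated convergence in (\ref{eq:Volterra}) therefore shows that the regular solutions and the characteristic functions converge locally uniformly in $\lambda$. For $n\le T$ we have $k_n^T=k_n$ and $\beta_n^T/\beta_0^T=\beta_n/\beta_0$. By Hurwitz's theorem the limit problem has exactly the eigenvalues $\lambda_n$, and it has the prescribed ratios $\beta_n/\beta_0$. Since $\alpha_n=S'(k_n)/\beta_n$, it also has the prescribed norming constants.
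\end{proof}

\begin{remark} \label{rem:sharp}
Nonoscillation for one $\lambda$ cannot replace (\ref{eq:Hardy}) at a general tame endpoint. Let $u(x)=x^{\sin\log\log(1/x)}$ near $0$. Then $V:=u''/u=O(x^{-2})$, and $u$ is a positive solution for $\lambda=0$. Let $x_j\downarrow0$ be the points where the exponent equals $1$. Let $Y_j$ equal $1$ on $[2x_{j+1},x_j/2]$, vanish outside $[x_{j+1},x_j]$, and be linear in between. The quadratic form of $uY_j$ is $\int u^2Y_j'^2=O(x_j)$, whereas $\int u^2Y_j^2\to\infty$. Hence the essential spectrum is not empty.
\end{remark}

\subsection{Inverse problem for endpoints of Bessel type} \label{ss:Bessel}

\begin{theorem} \label{thm:Bessel}
Let $M$ and $N$ be real numbers. Two sequences $\{\lambda_n\}_{n\ge0}$ and $\{\gamma_n\}_{n\ge0}$ are the spectral data of a problem $\Pb(V,f,F)$ with endpoints of Bessel type and the indices $M$ and $N$ if and only if they satisfy (\ref{eq:increasing}) and (B). No other problem with endpoints of Bessel type has the same data.
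\end{theorem}
\begin{proof}
Let two sets of data be related by (\ref{eq:remove}), and suppose that one of them satisfies (B) with some indices. For $n\ge1$ we have, using (\ref{eq:logk}),
\begin{equation*}
  \widehat{k}_n=\sqrt{k_{n+1}^2-k_1^2}=k_n+1+\ell_2, \qquad \log\widehat{\gamma}_n=\log\gamma_n-2\log(1+n)+\ell_2.
\end{equation*}
So the first set satisfies (B) with $M$, $N$ if and only if the second does with $M-1$, $N-1$. The first set is determined by the second together with $\lambda_0$ and $\gamma_1/\gamma_0$, and by Theorems~\ref{thm:remove} and~\ref{thm:add} the same is true of problems. It therefore suffices to prove the theorem for $M,N<-1/2$ and $\lambda_0=0$.

All such problems are basic, so necessity follows from Theorem~\ref{thm:direct} and uniqueness from (\ref{eq:Christoffel}). Conversely, let the data satisfy (B). By Lemma~\ref{lem:conditions} and Theorem~\ref{thm:Hardy} they belong to a basic problem. In view of (\ref{eq:Miura}) and the symmetry between the endpoints, we only need to show that $\sigma_r\to\kappa/x$ with $\kappa:=-M$.

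Write $\Pi=(1-ik)^{-\kappa}e^g$ with $g\in\mathfrak{N}\cap\Hol$, and put $h:=1/r$. By (\ref{eq:Pi}), the mass of $m_r$ at $rk_n$ equals
\begin{equation*}
  \frac r\pi\left|\frac{1-ik_n}{1+h}\right|^{2\kappa}\left|e^{g(ih)-g(k_n+ih)}\right|^2|1+\tau_n|^2, \qquad \tau_n:=e^{g(k_n+ih)-g(k_n)-\xi_n/2}-1.
\end{equation*}
By Lemma~\ref{lem:exp}(iii), as $r\to0$ the exponential factor tends to $1$ uniformly for bounded $rk_n$, and $r\sum|\tau_n|^2\to0$. Hence $m_r$ converges vaguely to $m:=\pi^{-1}|k|^{2\kappa}\,\du k$. By (\ref{eq:growth}), the integrals of rapidly decreasing continuous functions converge as well.

Let $\Lambda(x)$ be the infimum of $\int|G|^2\,\du m$ over $G\in\Ent_x$ with $G(0)=1$. By scaling, $\Lambda(x)=\Lambda(1)x^{-2\kappa-1}<\infty$. We claim that the minimum in (\ref{eq:rescaled}) tends to $\Lambda(x)$. Testing with $G(k)\phi(\delta k)$, where $G\in\Ent_{x-\delta}$, shows that its upper limit is at most $\Lambda(x-\delta)$ for every small $\delta>0$. On the other hand, by (\ref{eq:pointwise}) and the Phragm\'{e}n--Lindel\"{o}f principle, the minimizers form a normal family whose limits $G$ lie in $\Ent_x$ and satisfy $G(0)=1$. For one of these limits, the lower limit of the minimum is at least $\int|G|^2\,\du m\ge\Lambda(x)$. This proves the claim and shows that $\Lambda(x)>0$. Consequently,
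\begin{equation*}
  \int_0^{xr}u^2\Big/\int_0^ru^2\to x^{2\kappa+1}, \qquad 1\le x\le2.
\end{equation*}

Let $\tau$ be a limit point of $\sigma_r$ in $\Ltwo(1,2)$ as $r\to0$. Along the corresponding sequence, $u(rx)/u(r)$ tends uniformly to $U(x):=\exp\int_1^x\tau$. The last display shows that $\int_1^xU^2$ is proportional to $x^{2\kappa+1}-1$. Hence $U=x^\kappa$ and $\tau=\kappa/x$. As $\{\sigma_r\}$ is precompact, $\sigma_r\to\kappa/x$.

The last assertion follows from uniqueness for fixed indices, since (B) determines $M$ and $N$.
\end{proof}

\subsection{Inverse problem by one spectrum} \label{ss:symmetric}

A problem is \emph{symmetric} if it coincides with its reflection. The reflected problem has the same eigenvalues and the norming constants $\beta_n^2\gamma_n=\chi'(\lambda_n)^2/\gamma_n$. By uniqueness, a problem with endpoints of Bessel type is therefore symmetric if and only if $\gamma_n$ is proportional to $|\chi'(\lambda_n)|$. By Theorem~\ref{thm:direct} and (\ref{eq:remove}), $\chi(\lambda_0+k^2)$ is a multiple of $kS(k)$. So symmetry means that $\alpha_n$ is proportional to $|S'(k_n)|$, which determines the norming constants from the spectrum. For this choice $\Xi$ is constant, and the proof of Lemma~\ref{lem:conditions} shows that the first half of (B) with $N=M$ implies the second. We arrive at the following extension of \cite[Theorem 4.8]{G23}.

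\begin{theorem} \label{thm:symmetric}
A strictly increasing sequence $\{\lambda_n\}_{n\ge0}$ is the spectrum of a symmetric problem with endpoints of Bessel type and of index $M\in\R$ if and only if $\{k_n-n+M\sgn n\}\in\mathfrak{n}$. This problem is unique.
\end{theorem}

\end{document}
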